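\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\J}{\mathcal J_h}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\Hh}{\mathcal H_h}
\newcommand{\Ch}{\mathbb C^{\rm hom}}
\newcommand{\m}{\boldsymbol m}
\newcommand{\vv}{\boldsymbol v}
\newcommand{\gD}{\gamma_{\rm D}}
\newcommand{\gN}{\gamma_{\rm N}}
\newcommand{\ii}{{\rm i}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
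\DeclareMathOperator{\im}{Im}

\begin{document}
\title{\sc Resonance and decay of membrane modes\\ in composite elastic plates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study vibrations with frequency of order one in a finite three-dimensional plate of small thickness $h$. The material is periodic, may contain high-contrast inclusions, and has no assumed symmetry. We show that eigenfunctions of the limit membrane operator behave as resonances. At a free edge they emit bending waves of wavelength $h^{1/2}$ and decay exponentially on the time scale $h^{-1/2}$, although the plate is bounded and conservative. The rate is an explicit integral over the edge, and a mode with non-zero rate is not a limit of eigenfunctions of the plate. The decay law holds up to a return time determined by a billiard. When this time is infinite, the rescaled spectral measure of the mode converges to a Cauchy distribution; for isotropic layers this covers all analytic, positively curved plates that are not of constant width. In the bending band gaps created by the inclusions the modes survive, and we find the correction of order $h^{1/2}$ to their frequencies.
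\end{abstract}

\section{Introduction}

A thin elastic plate of thickness $h$ has two classical families of vibrations: bending modes, with eigenvalues of order $h^2$, and membrane (stretching) modes, with eigenvalues of order one. The first family lies at the bottom of the spectrum and is accessible to variational methods \cite{CK}. The second is surrounded by highly excited bending modes. If the material is symmetric about the mid-plane, the two families belong to orthogonal invariant subspaces and can be treated separately, see \cite{DDFR} for complete asymptotic expansions. For arbitrary anisotropy and inhomogeneity, a series of eigenvalues of order one was constructed in \cite{Na}. The presence of an eigenvalue near a membrane eigenvalue, however, does not show that the plate has a corresponding mode of vibration.

The question is especially relevant for composites with high contrast, whose band gaps \cite{Zh} occur at frequencies of order one. Bu\v zan\v ci\'c, Cherednichenko, Vel\v ci\'c and \v Zubrini\'c \cite{BCVZ} derived the limit operator for finite plates of this type and the limit evolution on bounded time intervals. For the spectrum of order one they assume mid-plane symmetry and restrict the operator to the membrane subspace, since eigenfunctions otherwise lose compactness. Operator-norm estimates are available for infinite plates \cite{CV} and for high-contrast media \cite{CC,CKS}. To our knowledge, what becomes of a membrane mode of a finite plate without symmetry, and for how long the membrane equations describe its motion, has not been determined.

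The purpose of this paper is to answer these questions when the period is proportional to the thickness. Laminated plates are included as a special case. Without symmetry, a membrane mode produces a bending moment on the free edge, which is balanced by a bending wave of wavelength $h^{1/2}$ and amplitude of order one. This wave tends weakly to zero and is invisible in the limit operator, but it carries energy away. We prove that the mode is multiplied by
\[
\exp\bigl((\ii-1)h^{1/2}t\,\Gamma\bigr),
\]
where $\Gamma\ge0$ is a weighted integral of the squared moment over the free edge. The law holds until the emitted rays return to the edge in the normal direction or suffer a singular reflection. For many plates almost no ray ever does so. The mode is then spread over an unbounded number of eigenfunctions, with a Lorentzian profile, and none of them retains an in-plane component in the limit. The effect is not exceptional: the lowest membrane mode of \emph{every} smooth free plate made of two isotropic layers with different non-negative Poisson ratios has a positive decay rate. High contrast can suppress the decay. If the out-of-plane entry of the Zhikov function is negative, the emitted wave is evanescent and the mode persists.

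The decay of a state coupled to a dense set of levels is a familiar idea in physics, where it is studied on model Hamiltonians and systems of oscillators \cite{BJ,PSR}. Here it is derived from three-dimensional elasticity. Conditions on normally returning rays appear in Kuznecov sum formulae, see \cite{WX}, and branching billiards in the theory of two-term Weyl asymptotics \cite{SV}.

The proof uses oscillating test functions in the manner of Tartar. The main difficulty is that the decay is an effect of order $h^{1/2}$, and so are the errors caused by the three-dimensional boundary layer and by homogenising waves of length $h^{1/2}$. We show by duality, in the spirit of \cite{Su}, that these errors reduce to one antisymmetric term, which does not affect the amplitude of bending waves. The test functions are then assembled from boundary layers and oscillatory integrals of Maslov type \cite{Du}. We also rely on Griso's decomposition \cite{Gr} and on the extension operators of \cite{OSY}, as in \cite{BCVZ}.

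Section \ref{s2} describes the setting, Section \ref{s3} contains the results, and Section \ref{s4} their proofs. Auxiliary statements are collected in the Appendix.

\section{Notation and setup}\label{s2}

Let $\omega\subset\R^2$ be a bounded connected open set with $C^\infty$ boundary. Each component of $\partial\omega$ is either clamped or free. The unions of the clamped and of the free components are denoted by $\gD$ and $\gN$; either may be empty. We write $n$ for the \emph{inward} unit normal and $n^\perp$ for the unit tangent. We put $a\odot b=\sym(a\otimes b)$ and $f_*=(f_1,f_2)$. Functions are complex-valued, but dots, colons and all forms are \emph{bilinear}. The $L^2$ norm is $\|\cdot\|$, and constants do not depend on $h$. Throughout,
\[
\eta:=h^{1/2}.
\]

\subsection{The operator of linear elasticity}

After rescaling the thickness, the plate occupies $\Omega=\omega\times I$, $I=(-1/2,1/2)$, with points $(\hat x,x_3)$. The strain is $e_h(U)=\sym(\partial_1U\,|\,\partial_2U\,|\,h^{-1}\partial_3U)$. Fix $\delta\in(0,\infty)$, the ratio of thickness to period, and set $Y=[0,1/\delta)^2$. Let $Y_0$ be a possibly empty Lipschitz open set, compactly contained in the interior of $Y$, with connected complement. Put
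\[
Q=Y\times I,\qquad Q_0=Y_0\times I,\qquad Q_1=Q\setminus Q_0,\qquad y=(\hat x/h,x_3).
\]
The mean over $Q$ is $\langle\cdot\rangle$, and $e_y=\sym\nabla_y$. Each period cell contained in $\omega$ carries a scaled copy of $Q_0$. The union of these inclusions is $\Omega_0^h$, and $\Omega_1^h=\Omega\setminus\Omega^h_0$.

The density $\rho(y)$ and the elasticity tensors $\C_0(y),\C_1(y)$ are real, measurable, $Y$-periodic, bounded and uniformly positive. The tensors act symmetrically on symmetric matrices. Dependence on $x_3$ is allowed. On $H^1_{\rm D}=\{U\in H^1(\Omega;\C^3):U=0\text{ on }\gD\times I\}$ define
\[
a_h=a_h^1+h^2a_h^0,\qquad a^j_h(U,V)=\int_{\Omega_j^h}\C_j(y)e_h(U):e_h(V),\qquad (U,V)_h=\int_\Omega\rho(y)U\cdot V .
\]
Let $\A_h$ be the self-adjoint operator generated by $a_h$ in the $\rho$-weighted space $L^2(\Omega;\C^3)$. This is the membrane scaling of \cite{BCVZ}.

We denote by $\A_{00}$ the operator in the $\rho$-weighted space $L^2(Q_0;\C^3)$ generated by $\int_{Q_0}\C_0e_y(\cdot):e_y(\cdot)$ with zero data on $\partial Y_0\times I$. Its copies on all inclusions form an operator $\mathring\A_h$ in $L^2(\Omega_0^h;\C^3)$. Functions on the inclusions are extended by zero. For $\lambda\notin\sigma(\A_{00})$ put
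\[
L_h^\lambda U=U+\lambda(\mathring\A_h-\lambda)^{-1}\bigl(U|_{\Omega_0^h}\bigr).
\]

\subsection{Additional notation}

For a pair $E=(A,B)$ of symmetric $2\times2$ matrices, $\iota E$ is the matrix $A+x_3B$ completed by zeros to a $3\times3$ matrix. Two-dimensional displacements $\m=(\m_*,m_3)$ belong to
\[
\V=\{\m\in H^1(\omega;\C^2)\times H^2(\omega):\ \m=0,\ \partial_nm_3=0\text{ on }\gD\},
\]
and are also viewed as functions on $\Omega$. We set
\[
E(\m)=(\sym\nabla\m_*,-h\nabla^2m_3),\qquad \K\m=(\m_*-hx_3\nabla m_3,\,m_3),
\]
so that $e_h(\K\m)=\iota E(\m)$, and use the norms
\[
\|\m\|_h=\|\m_*\|_{H^1}+\|m_3\|+h\|m_3\|_{H^2},\qquad \|U\|_{1,h}=\|U\|_{L^2(\Omega)}+\|e_h(U)\|_{L^2(\Omega)}.
\]
The \emph{strip} is the set where $\dist(\hat x,\partial\omega)<6h/\delta$, and $\|\cdot\|_{\rm b}$ is the $L^2$ norm over it. The trace and interpolation inequalities give
\begin{equation}\label{trace}
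\|f\|^2_{L^2(\partial\omega)}+h^{-1}\|f\|_{\rm b}^2\le C\|f\|\,\|f\|_{H^1},\qquad \eta\|\m\|_{H^1}+\eta^{-1}\|\K\m-\m\|\le C\|\m\|_h .
\end{equation}
The first bound also holds on curves parallel and close to $\partial\omega$. Finally, $\zeta$ is a smooth cut-off with $|\nabla^j\zeta|\le C_jh^{-j}$, equal to $0$ within distance $2h/\delta$ of $\partial\omega$ and to $1$ beyond distance $4h/\delta$.

\subsection{Guide to the different regimes}

The behaviour of a mode depends on the sign of the number $b$ in \eqref{ass} and on the time $T_*$ of Definition \ref{defT}.

\begin{center}
\begin{tabular}{|l|l|l|}\hline
 & Spectrum & Evolution (Theorem \ref{evol})\\ \hline
$b<0$ & shifted eigenvalues, Theorem \ref{spec}(1) & no decay\\ \hline
$b>0$ & no nearby eigenfunction, Theorem \ref{spec}(2) & decay for $\eta t<T_*$\\ \hline
$b>0$, $T_*=\infty$ & Cauchy distribution, Theorem \ref{spec}(3) & decay, no return in the mean\\ \hline
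\end{tabular}
\end{center}

\section{Main results}\label{s3}

\subsection{Effective tensors and the decay rate}\label{s31}

For $E=(A,B)$ let $\chi E$ minimise $\int_{Q_1}\C_1(\iota E+e_y\varphi):(\iota E+e_y\varphi)$ over real $Y$-periodic $\varphi\in H^1(Q;\R^3)$. We choose it linear in $E$ and set
\[
\sigma E=1_{Q_1}\C_1\bigl(\iota E+e_y(\chi E)\bigr),\qquad \Ch E\cdot E'=\langle\sigma E:\iota E'\rangle .
\]
The tensor $\Ch$ is symmetric and positive definite. Indeed, if the minimum vanishes, then $(A\hat y+x_3B\hat y,-B\hat y\cdot\hat y/2)+\chi E$ is a rigid motion on the connected periodic stiff phase, which forces $E=0$. The effective stiffness for a bending wave with wave vector $\xi$ is
\[
d(\xi)=\min_{a\in\R^2}\Ch(\xi\odot a,\xi\otimes\xi)\cdot(\xi\odot a,\xi\otimes\xi).
\]
It is rational, homogeneous of degree four, and positive for real $\xi\ne0$. The Zhikov function is the symmetric $3\times3$ matrix
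\[
\beta(\lambda)a=\lambda\bigl\langle\rho\,\bigl(a+\lambda(\A_{00}-\lambda)^{-1}a\bigr)\bigr\rangle .
\]
For real $\lambda$ and $a$ one has $\beta'(\lambda)a\cdot a=\langle\rho\,|a+\lambda(\A_{00}-\lambda)^{-1}a|^2\rangle$, so $\beta'(\lambda)>0$. If $Y_0=\emptyset$, then $\beta(\lambda)=\lambda\langle\rho\rangle$.

From now on we fix $\lambda_0>0$ with
\begin{equation}\label{ass}
\lambda_0\notin\sigma(\A_{00}),\qquad b:=\beta_{33}(\lambda_0)\neq0,
\end{equation}
and write $b'=\beta_{33}'(\lambda_0)$, $L_h=L_h^{\lambda_0}$. A \emph{membrane mode} is a function $\phi\in H^1(\omega;\C^2)\times L^2(\omega)$ such that, with $(N,M)=\Ch(\sym\nabla\phi_*,0)$,
\begin{equation}\label{mode}
-\dv N=(\beta(\lambda_0)\phi)_*,\quad (\beta(\lambda_0)\phi)_3=0\ \text{ in }\omega,\qquad \phi_*=0\text{ on }\gD,\qquad Nn=0\text{ on }\gN .
\end{equation}
Eliminating $\phi_3$ gives an elliptic problem, so the modes form a finite-dimensional space $\N\subset C^\infty(\overline\omega)$. We assume $\N\neq\{0\}$ and give it the Hilbert structure associated with
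\[
[\phi,\psi]=\int_\omega\beta'(\lambda_0)\phi\cdot\psi .
\]
The functions $\phi+\lambda_0(\A_{00}-\lambda_0)^{-1}\phi$ are the eigenfunctions of the two-scale limit operator of \cite{BCVZ}. They are realised in the plate by $\J:=L_h|_{\N}$. We shall see in Lemma \ref{inertia} that $\J^*\J\to1$.

Problem \eqref{mode} imposes no condition on the edge moment $M_\phi:=Mn\cdot n|_{\gN}$. Define operators $\Gamma\ge0$ and $\Sigma$ on $\N$ by
\begin{equation}\label{Gamma}
[\Gamma\phi,\psi]=\frac1{2\sqrt{\lambda_0}\,|b|^{1/4}}\int_{\gN}\frac{M_\phi M_\psi}{d(n)^{3/4}},\qquad
\Sigma=\begin{cases}-(1+\ii)\,\Gamma,&b>0,\\ -\sqrt2\,\Gamma,&b<0.\end{cases}
\end{equation}
Under mid-plane symmetry $M=0$, and hence $\Gamma=0$. The next statement shows that the simplest asymmetric plates already have $\Gamma>0$.

\begin{proposition}\label{lam}
Let $Y_0=\emptyset$ and $\gD=\emptyset$. Let the material be isotropic and depend on $x_3$ only, with shear modulus $\mathsf g$ and Poisson ratio $\nu\in[0,1/2)$. Put $\mathsf l=2\mathsf g\nu/(1-\nu)$, $\mathsf g_j=\int_Ix_3^j\mathsf g$, $\mathsf l_j=\int_Ix_3^j\mathsf l$. Then
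\[
M_\phi=\vartheta\dv\phi_*,\qquad \vartheta:=\mathsf l_1-\mathsf l_0\mathsf g_1/\mathsf g_0 .
\]
If $\vartheta\ne0$ and $\lambda_0$ is the lowest positive membrane eigenvalue, then $\Gamma$ is positive definite, whatever the shape of $\omega$. One has $\vartheta\neq0$ for any two homogeneous layers with different Poisson ratios.
\end{proposition}

\subsection{Bending rays and the return time}\label{s32}

For $X\in\C^3$ put $\mathcal E(\xi)X=(\xi\odot X_*,X_3\,\xi\otimes\xi)$, and let
\[
P_0(\xi)=\mathcal E(\xi)^\top\Ch\mathcal E(\xi)-b\,e_3\otimes e_3 .
\]
Its upper left $2\times2$ block $A(\xi)$ is positive definite for real $\xi\neq0$. Let $p(\xi)=(a,1)$, where $a$ is the minimiser in the definition of $d(\xi)$. Then $p$ is rational, and
\begin{equation}\label{pol}
P_0(\xi)p(\xi)=(d(\xi)-b)e_3,\qquad\det P_0(\xi)=(d(\xi)-b)\det A(\xi).
\end{equation}
At a point of $\partial\omega$, a wave with tangential wave number $k$ is governed by the system
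\begin{equation}\label{ode}
P_0(kn^\perp-\ii n\,\partial_r)X=0,\qquad r>0.
\end{equation}
With $(N,M)=\Ch\mathcal E(kn^\perp-\ii n\partial_r)X$, its boundary data $\mathcal BX\in\C^4$ are the values at $r=0$ of
\[
(X,\partial_rX_3)\ \text{ on }\gD,\qquad (Nn,\ Mn\cdot n,\ \partial_rMn\cdot n+2\ii k\,Mn\cdot n^\perp)\ \text{ on }\gN .
\]
We set $\kappa=(b/d(n))^{1/4}$, with $\arg\kappa=0$ if $b>0$ and $\arg\kappa=\pi/4$ if $b<0$.

Now let $b>0$. On the smooth closed curve $\mathcal S=\{\xi\in\R^2:d(\xi)=b\}$ the group velocity, in the slow time $\tau=\eta t$, is
\[
c(\xi)=\frac{\nabla d(\xi)}{2\sqrt{\lambda_0}\,b'},\qquad\text{so that}\quad \xi\cdot c(\xi)=\frac1\alpha,\quad\alpha:=\frac{\sqrt{\lambda_0}\,b'}{2b}.
\]
From each $s\in\gN$ we emit a ray with wave vector $\xi=\kappa n$. It moves with velocity $c(\xi)$ until it meets $\partial\omega$. There we put $k=\xi\cdot n^\perp$ and continue along \emph{all} wave vectors $kn^\perp+ln\in\mathcal S$ that are outgoing, i.e., satisfy $c\cdot n>0$.

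Suppose that $k\ne0$ and the real roots $l$ of $d(kn^\perp+ln)=b$ are simple. Then half of them are outgoing. As $\det P_0$ is a real polynomial of degree eight in $l$, the outgoing waves $p(kn^\perp+ln)e^{\ii lr}$ and the decaying solutions of \eqref{ode} span a space $\mathcal X_+$ of dimension four.

\begin{definition}\label{defT}
An impact is \emph{regular} if
\begin{enumerate}
\item $k\neq0$ and the real roots $l$ are simple;
\item $\mathcal B:\mathcal X_+\to\C^4$ is invertible;
\item the derivative of the point of impact with respect to $s$ is not zero.
\end{enumerate}
A point $s\in\gN$ is \emph{$T$-regular} if its rays have finitely many impacts during the time interval $(0,T]$, all of them regular. The \emph{return time} $T_*$ is the supremum of those $T$ for which almost every $s$ is $T$-regular. If $b<0$, all points count as $T$-regular for all $T$, and $T_*=\infty$.
\end{definition}

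Condition 1 makes the impact transversal, so condition 3 is meaningful and the set of $T$-regular points is open. For small $T$ there are no impacts. Hence $T_*>0$ \emph{for every plate}.

\begin{proposition}\label{convex}
Let $b>0$ and $\gD=\emptyset$. Let $\omega$ be convex with real-analytic boundary, and let $\partial\omega$ and $\mathcal S$ have positive curvature. If the width $W(\xi)=\max_{\overline\omega}\xi\cdot x-\min_{\overline\omega}\xi\cdot x$ is not constant on $\mathcal S$, then $T_*=\infty$.
\end{proposition}

For isotropic layers $\mathcal S$ is a circle, and the last assumption excludes only the domains of constant width.

\subsection{Limit resolvent}\label{s33}

We magnify the spectrum near $\lambda_0$ by setting
\[
\Hh=\frac{\A_h-\lambda_0}{2\sqrt{\lambda_0}\,\eta},\qquad \mathcal R_h(z)=\J^*(\Hh-z)^{-1}\J,\qquad \mu_h(B)=\J^*1_B(\Hh)\J .
\]

\begin{theorem}\label{res}
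The measures $\mu_h$ are tight as $h\to0$, and
\[
\J^*e^{-\ii\tau\Hh}\J\to e^{-\ii\tau\Sigma}\qquad\text{locally uniformly in }\tau\in[0,T_*).
\]
For $\im z>0$ one has
\begin{equation}\label{resb}
\limsup_{h\to0}\bigl\|\mathcal R_h(z)-(\Sigma-z)^{-1}\bigr\|\le\frac{2e^{-T_*\im z}}{\im z}.
\end{equation}
\end{theorem}

The return time cannot be replaced by a larger number, as the disc shows.

\begin{proposition}\label{disc}
Let the plate be as in Proposition \ref{lam}, with $\vartheta\neq0$ and $\omega$ a disc of radius $R$. Let $\phi$ be any real normalised radial mode. Then $\Gamma\phi=\gamma\phi$ with $\gamma>0$, and $T_*=2\alpha\kappa R$. Along a sequence for which $\kappa R/\eta\to\theta$ modulo $\pi$,
\[
[\mathcal R_h(z)\phi,\phi]\to\bigl(\gamma\cot(\theta+zT_*/2)-\gamma-z\bigr)^{-1}.
\]
In particular, \eqref{resb} fails if $T_*$ is increased.
\end{proposition}

\subsection{Limit spectrum}\label{s34}

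Let $\lambda_j^h$ be the eigenvalues of $\A_h$, and $V_j^h$ real orthonormal eigenfunctions.

\begin{theorem}\label{spec}
\begin{enumerate}
\item Let $b<0$, $r_h\to0$ and $r_h/\eta\to\infty$. For small $h$, the interval $(\lambda_0-r_h,\lambda_0+r_h)$ contains exactly $\dim\N$ eigenvalues of $\A_h$, counted with multiplicity. Their square roots are $\sqrt{\lambda_0}-\sqrt{2h}\,\gamma_i+o(\sqrt h)$, where $\gamma_i$ are the eigenvalues of $\Gamma$. For $\phi\in\N$, the distance from $\J\phi$ to the span of the corresponding eigenfunctions tends to zero.
\item Let $b>0$ and $M_\phi\not\equiv0$. The distance from $\J\phi$ to the spectral subspace of $\A_h$ for any interval of length $o(\sqrt h)$ stays bounded away from zero. In particular, $\J\phi$ is not approximated by eigenfunctions along any sequence $h\to0$.
\item Let $b>0$ and $T_*=\infty$. If $\phi$ is normalised and $\Gamma\phi=\gamma\phi$ with $\gamma>0$, then, weakly,
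\[
\sum_j\bigl|(\J\phi,V_j^h)_h\bigr|^2\,\delta_{(\sqrt{\lambda_j^h}-\sqrt{\lambda_0})/\sqrt h}\ \longrightarrow\ \frac1\pi\,\frac{\gamma\,dx}{(x+\gamma)^2+\gamma^2}.
\]
If $\Gamma$ is positive definite, then every sequence of normalised eigenfunctions $V_h$ with eigenvalues tending to $\lambda_0$ satisfies $\J^*V_h\to0$ and $\|(V_h)_*\|_{L^2(\Omega_1^h)}\to0$.
\end{enumerate}
\end{theorem}

\subsection{Limit evolution}\label{s35}

Let $\phi\in\N$ and $\|U_0^h-\J\phi\|\to0$. Put
\[
U^h(t)=e^{-\ii t\sqrt{\A_h}}U_0^h,\qquad\phi^h(t)=e^{-\ii t\sqrt{\lambda_0}}e^{-\ii\sqrt h\,t\Sigma}\phi .
\]
For real data, $\operatorname{Re}U^h$ solves $\partial_{tt}U+\A_hU=0$ with initial displacement $U_0^h$ and zero initial velocity.

\begin{theorem}\label{evol}
For every $T<T_*$,
\[
\sup_{0\le t\le T/\sqrt h}\Bigl(\|\J^*U^h(t)-\phi^h(t)\|+\|U^h_*(t)-\phi^h_*(t)\|_{L^2(\Omega_1^h)}\Bigr)\to0 .
\]
If $b>0$, $T_*=\infty$ and $\Gamma$ is positive definite, then for all $t_h$ with $\sqrt h\,t_h\to\infty$, however fast,
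\[
\frac1{t_h}\int_0^{t_h}\|U_*^h(t)\|^2_{L^2(\Omega_1^h)}\,dt\to0 .
\]
\end{theorem}

\begin{remark}
The undamped membrane equation thus describes the in-plane motion of a mode for $t=o(h^{-1/2})$, and this range is optimal when $M_\phi\not\equiv0$. For a fully clamped plate $\Gamma=0$ and $T_*=\infty$, so it remains valid for $t=O(h^{-1/2})$ without any symmetry. We do not treat the regimes $\delta=0,\infty$, the frequencies excluded by \eqref{ass}, or boundaries on which clamped and free arcs meet.
\end{remark}

\section{Proofs}\label{s4}

\subsection{Proofs for Sections \ref{s31} and \ref{s32}}

\noindent{\bf A. Proof of Proposition \ref{lam}}
\begin{proof}
The cell problem is solved pointwise in $x_3$, and gives
\[
\Ch E\cdot E=\int_I\Bigl(2\mathsf g\,|A+x_3B|^2+\mathsf l\,\bigl(\tr(A+x_3B)\bigr)^2\Bigr)dx_3 .
\]
Write $u=\phi_*$ and $e=\sym\nabla u$. Then $M-(\mathsf g_1/\mathsf g_0)N$ is $\vartheta\dv u$ times the identity, and $Nn=0$ gives the formula for $M_\phi$. Also $\vartheta=\int_I\frac{2\nu}{1-\nu}\,\mathsf g\,(x_3-\mathsf g_1/\mathsf g_0)$. The integrals of $\mathsf g\,(x_3-\mathsf g_1/\mathsf g_0)$ over two layers are opposite and non-zero, which proves the last claim.

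Choose coordinates with $\int_\omega x=0$ and $\int_\omega x_1x_2=0$. The field $(x_1,-x_2)$ is then orthogonal to rigid motions. Since $\int_\omega|x|^2\ge|\omega|^2/2\pi$, its Rayleigh quotient yields
\[
\lambda_0\langle\rho\rangle\le8\pi\mathsf g_0/|\omega| .
\]
By the Faber--Krahn and Krahn--Szeg\H o inequalities \cite{He}, the first two Dirichlet eigenvalues of $-\Delta$ in $\omega$ are at least $\pi j^2/|\omega|$ and $2\pi j^2/|\omega|$. Here $j$ is the first zero of $J_0$, and $j^2>5$.

Suppose that a real mode $u\neq0$ has $\dv u=0$ on $\partial\omega$. Then $en=0$ and $\tr e=0$ there, so $e=0$ on $\partial\omega$. If $\dv u\not\equiv0$, it is a Dirichlet eigenfunction with eigenvalue $\lambda_0\langle\rho\rangle/(\mathsf l_0+2\mathsf g_0)\le4\pi/|\omega|$, which is impossible. Hence $\dv u=0$ and $-\mathsf g_0\Delta e=\lambda_0\langle\rho\rangle e$. The non-zero entries of $e$ are Dirichlet eigenfunctions with eigenvalue at most $8\pi/|\omega|$, and are therefore multiples of the first eigenfunction $f$.

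After a rotation, $e_{11}=e_{22}=0$, and we may normalise so that $e_{12}=f$. By the equation and analyticity, $f=f_1(x_1)+f_2(x_2)$ with sinusoids $f_1,f_2$, say of amplitudes $a_1\ge a_2$. At a boundary point with normal $e_2$ we have $f_1'=0$, so $|f_2|=|f_1|=a_1\geq a_2$ and $f_2'=0$. This contradicts Hopf's lemma.
\end{proof}

\noindent{\bf B. Proof of Proposition \ref{convex}}
\begin{proof}
Every chord of $\omega$ is transversal to $\partial\omega$. So at each impact the line $kn^\perp+\R n$ crosses $\mathcal S$ transversally, at one incoming and one outgoing point. Each ray therefore continues uniquely, also when $k=0$. The $j$-th impact point $x_j$, the number $k_j$, the outgoing wave vector $\xi_j$ and the action $S_j=\sum_{i<j}\xi_i\cdot(x_{i+1}-x_i)$ are analytic functions of $s\in\partial\omega$. Since $\xi_i'\perp c(\xi_i)$ and $\xi_0\cdot x_0'=0$, induction gives
\begin{equation}\label{action}
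S_j'=\xi_{j-1}\cdot x_j'=\xi_j\cdot x'_j=k_j\,n^\perp\cdot x_j' .
\end{equation}

Let $x_\pm(\xi)$ be the points where $\xi\cdot x$ is largest and smallest on $\overline\omega$. Then $\nabla W=x_+-x_-$. At a critical point of $W|_{\mathcal S}$ this vector is parallel to $c(\xi)$. The ray from $x_-$ then bounces between $x_-$ and $x_+$, with $k_j=0$ and $S_j=jW(\xi)$. Hence $S_j$ takes both values $j\min_{\mathcal S}W$ and $j\max_{\mathcal S}W$, and is not constant. By \eqref{action}, $k_j$ and $x_j'$ have finitely many zeros.

The zeros of $k_j$ exist, and divide $\partial\omega$ into open arcs. On each arc, condition 2 fails on the zero set of a determinant that is analytic in local bases of $\mathcal X_+$. By Lemma \ref{lop}, the condition holds near the ends of the arc, so this zero set is finite. Thus all impacts are regular for all but countably many $s$.

It remains to exclude infinitely many impacts in finite time, for which we follow \cite{Ha}. A short chord of length $\ell$ meets the boundary at an angle $\varkappa\ell/2+O(\ell^2)$, where $\varkappa$ is the curvature at the point of impact. Reflection at that point is a smooth involution of $\mathcal S$, with derivative $-1$ at the glancing wave vectors, so it changes this angle by $O(\ell^2)$. Consecutive short chords therefore satisfy $\ell_{j+1}^{-1}\le\ell_j^{-1}+C$, and $\sum\ell_j=\infty$.
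\end{proof}

\subsection{Reduction to two dimensions}\label{s42}

Here $\lambda=\lambda_0+O(\eta)$. We use the extension $\mathsf E$ and the map $\Pi$ of Lemma \ref{dec}.

Put $q(\m)=(\m_*,-h\nabla m_3)\in\C^4$, so that $E(\m)$ is a fixed linear function of $\nabla q(\m)$. An $h$-dependent family $\m\in\V$ is called \emph{tempered} if
\[
\|\m\|_h\le C,\qquad\|q(\m)\|_{H^{j+1}}\le C\eta^{-j},\quad j=0,\dots,3 .
\]
It is \emph{admissible} if, in addition, $\m$ and $E(\m)$ are uniformly bounded in the strip. By \eqref{trace}, the norms $\|\K\m\|_{\rm b}$ and $\|E(\m)\|_{\rm b}$ are $O(\eta^{1/2})$ for tempered families, and they are $O(\eta)$ for admissible ones. We define
\[
\U\m=\K\m+h\zeta\,\chi(y)E(\m)\in H^1_{\rm D},\qquad a_h^{\rm hom}(\m,\vv)=\int_\omega\Ch E(\m)\cdot E(\vv).
\]
For tempered $\m$, estimate \eqref{cell} gives $\|\U\m\|_{1,h}\le C$ and $\|\U\m-\K\m\|\le Ch$.

\begin{lemma}\label{inertia}
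If $\|\m\|_h\le C$, then for all $\vv\in\V$
\[
\lambda(L_h^\lambda\K\m,\K\vv)_h=\int_\omega\beta(\lambda)\m\cdot\vv+O(\eta)\|\vv\|_h,\qquad (L_h\K\m,L_h\K\vv)_h=[\m,\vv]+O(\eta)\|\vv\|_h .
\]
If $\m$ is admissible, the first error is $O(\eta^{3/2})\|\vv\|_h$. The conditions on $\gD$ are not needed.
\end{lemma}
\begin{proof}
The first form is symmetric, bounded in $L^2$, and acts separately and identically on all complete cells. On such a cell, with centre $x^c$ and with cell means denoted by a superscript $c$,
\[
\K\m=\m^c+\bigl(-hx_3(\nabla m_3)^c,\ (\hat x-x^c)\cdot(\nabla m_3)^c\bigr)+\text{remainder}.
\]
By Poincar\'e's inequality, the remainders have total $L^2$ norm $O(h)\|\m\|_h$. The middle terms have norm $O(\eta)\|\m\|_h$. Replacing a product of cell means of $f,g$ by the mean of the product costs $Ch^2\|\nabla f\|\|\nabla g\|$. Hence, for a bounded constant matrix $F=F(\lambda)$,
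\[
\lambda(L_h^\lambda\K\m,\K\vv)_h=\int_\omega\Bigl(\beta(\lambda)\m\cdot\vv+h\bigl(F\nabla m_3\cdot\vv+F\nabla v_3\cdot\m\bigr)\Bigr)+O\bigl(h+\eta^{1/2}(\eta+\|\m\|_{\rm b})\bigr)\|\vv\|_h .
\]
The last error accounts for the incomplete cells. The third row of $F$ contributes a multiple of $\nabla(m_3v_3)$. In the remaining terms we move the derivatives onto $\m_*$ and $\vv_*$. The $F$-terms are thus bounded by $Ch\|\vv\|_h+Ch\|\m\|_{L^2(\partial\omega)}\|\vv\|_{L^2(\partial\omega)}$. Now \eqref{trace} gives both estimates for the first form. The second form is treated in the same way.
\end{proof}

Define the real \emph{antisymmetric} maps $T_1,T_2$ by
\[
T_jE\cdot E'=\bigl\langle\chi E\cdot(\sigma E')e_j-\chi E'\cdot(\sigma E)e_j\bigr\rangle .
\]

\begin{lemma}\label{stiff}
\begin{enumerate}
\item If $\m$ is tempered and $W\in H^1_{\rm D}$, then
\[
a_h^1(\U\m,W)=a_h^{\rm hom}(\m,\Pi W)+O(\eta^{1/2})\|W\|_{1,h}.
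\]
\item Let $\m$ be admissible and $W=\U\m'+Z$, with $\m'$ tempered, $Z\in H^1_{\rm D}$ and $\|Z\|_{1,h}\le C\eta^{1/2}$. Then, for $\vv=\m'+\Pi Z$,
\[
a_h^1(\U\m,W)=a_h^{\rm hom}(\m,\vv)+h\sum_j\int_\omega T_j\partial_jE(\m)\cdot E(\vv)+O(\eta^{3/2}).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
In part 1 put $\vv=\Pi W$. In both parts write $W=\K\vv+R$, $E=E(\m)$, $G=\zeta E$, and
\[
D=(D_1,D_2,D_3)=\bigl(e_h(W),\,R/h,\,\nabla q(\vv)\bigr).
\]
We have
\begin{equation}\label{strain}
e_h(\U\m)=(\iota+e_y\chi)G+h\sum_j(\chi\partial_jG)\odot e_j+(1-\zeta)\iota E .
\end{equation}
The first term contributes $\int_\Omega\sigma G:(e_h(R)+\iota E(\vv))$ to $a_h^1(\U\m,W)$. By the cell problem, $\sigma$ is orthogonal to strains of fields with compact support in $\hat x$. Testing with the products of $R$ and the components $G_i$ of $G$ gives
\[
\int_\Omega\sigma G:e_h(R)=-\sum_j\int_\Omega(\sigma\partial_jG)e_j\cdot R .
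\]

Let $\mathsf N$ and $\mathsf M$ be the integrals over $I$ of the upper left block of $\sigma$, with weights $1$ and $x_3$. Testing the cell problem with periodic Kirchhoff--Love fields gives $\dv\mathsf N=0$ and $\dv\dv\mathsf M=0$. Thus $\dv\mathsf M=\nabla^\perp f$ with $f$ periodic, square integrable and of mean zero. So $\mathsf M$ becomes divergence-free on adding a skew-symmetric field of mean zero, and such a field is orthogonal to Hessians. Consequently there are periodic $\Psi_{ai}\in H^1(Y)$ of mean zero with
\[
\int_I\sigma G:\iota E(\vv)\,dx_3=\Ch G\cdot E(\vv)+\sum_{a,i}G_i\,\nabla_y^\perp\Psi_{ai}\cdot\nabla q_a(\vv).
\]
Since $\int_\omega\nabla^\perp(\Psi_{ai}G_i)\cdot\nabla q_a=0$, we arrive at
\begin{equation}\label{ident}
a_h^1(\U\m,W)=a_h^{\rm hom}(\m,\vv)+h\int_\Omega\Theta(\nabla G,D)+O(\|E\|_{\rm b}\|D\|_{\rm b}),
\end{equation}
\[
\Theta(\nabla G,D)=\sum_j\Bigl(1_{Q_1}\C_1\bigl((\chi\partial_jG)\odot e_j\bigr):D_1-(\sigma\partial_jG)e_j\cdot D_2\Bigr)-\sum_{a,i}\Psi_{ai}\nabla^\perp G_i\cdot(D_3)_a .
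\]
By \eqref{cell}, the middle term in \eqref{ident} is at most $C(\eta+\|E\|_{\rm b})\|D\|$. Together with Lemma \ref{dec}, this proves part 1.

In part 2 we have $\|E\|_{\rm b}\le C\eta$. Put $E'=E(\m')$. By \eqref{strain} for $\m'$, \eqref{cell} and Lemma \ref{dec},
\[
\|D-D^0\|+\|D^0\|_{\rm b}\le C\eta^{1/2},\qquad D^0:=\bigl(\zeta(\iota+e_y\chi)E',\ \zeta\chi E',\ \nabla q(\m')\bigr).
\]
Up to $O(\eta^{3/2})$ we may therefore drop the last term of \eqref{ident}, replace $D$ by $D^0$, and replace $\nabla G$ by $\zeta\nabla E$. What remains is a sum of terms $h\int_\omega g(\hat x/h)f$. Here $g\in L^1(Y)$ is periodic, and $f$ is $\zeta$ or $\zeta^2$ times a component of $\nabla E\otimes\nabla q(\m')$.

Both families are tempered, so $h^2\|\nabla^2f\|_{L^1}\le C\eta^{-1/2}$. The largest contribution, $C\|\nabla E\|\|\nabla q(\m')\|_{\rm b}$, arises when both derivatives fall on the cut-off. By \eqref{aver} we may replace each $g$ by its mean, again with error $O(\eta^{3/2})$. The $\Psi$-terms disappear, and the others give $h\sum_j\int_\omega\zeta^2\,T_j\partial_jE\cdot E'$. Finally, $\|\zeta^2E'-E(\vv)\|\le C\eta^{1/2}$.
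\end{proof}

\begin{lemma}\label{comp}
Let $V_h$ be bounded in $L^2$, with $F_h:=(\A_h-\lambda)V_h\to0$.
\begin{enumerate}
\item If $\widetilde V\in H^1_{\rm D}$ equals $V_h$ on $\Omega_1^h$ and $\|\widetilde V\|_{1,h}\le C$, then for all $W\in H^1_{\rm D}$
\begin{equation}\label{elim}
a_h^1(\widetilde V,W)-\lambda(\widetilde V,L^\lambda_hW)_h=(F_h,L_h^\lambda W)_h+O(h)\|W\|_{1,h}.
\end{equation}
\item The family $\vv^0_h=\Pi\mathsf EV_h$ is bounded in $\|\cdot\|_h$, and $\|V_h-L_h\vv^0_h\|\to0$. Moreover, $\vv_h^0-\J^*V_h\rightharpoonup0$ in $L^2$, and its in-plane part tends to zero strongly.
\end{enumerate}
\end{lemma}
\begin{proof}
The energy of $V_h$ is bounded, so $h\|e_h(V_h)\|+\|\mathsf EV_h\|_{1,h}\le C$. The function $\mathring W=L_h^\lambda W-W$ satisfies $h\|e_h(\mathring W)\|\le C\|W\|$ and
\[
h^2a_h^0(V_h-\widetilde V,\mathring W)=\lambda(V_h-\widetilde V,L_h^\lambda W)_h .
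\]
Testing the equation for $V_h$ with $L^\lambda_hW$ therefore gives \eqref{elim}, with the error $-h^2a_h^0(V_h,W)-h^2a_h^0(\widetilde V,\mathring W)$.

The difference $V_h-L_h^\lambda\widetilde V$ solves the problem on the inclusions with right-hand side $(F_h,\cdot)_h-h^2a_h^0(\widetilde V,\cdot)$. Its norm is thus $O(\|F_h\|+h)$. With $\widetilde V=\mathsf EV_h$ and Lemma \ref{dec}, this gives the first two claims of part 2.

Let $\psi$ be a weak limit point of $\vv_h^0$ in $H^1\times L^2$. Then $E(\vv_h^0)\rightharpoonup(\sym\nabla\psi_*,0)$. Take $W=\U\m$ in \eqref{elim}, with a fixed smooth $\m\in\V$. Lemmas \ref{inertia} and \ref{stiff}(1) give the weak form of \eqref{mode}, so $\psi\in\N$. For $\phi\in\N$, Lemma \ref{inertia} gives $[\J^*V_h,\phi]=(V_h,L_h\phi)_h\to[\psi,\phi]$. Hence $\J^*V_h\to\psi$ along the same subsequence, and Rellich's theorem completes the proof.
\end{proof}

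The two-dimensional form that is accurate beyond order $\eta$ is
\[
\ell_h(\m,\vv)=\int_\omega\Bigl(\Bigl(\Ch E(\m)+h\sum_jT_j\partial_jE(\m)\Bigr)\cdot E(\vv)-\beta(\lambda)\m\cdot\vv\Bigr).
\]

\begin{proposition}\label{red}
There are linear maps $\Lambda_h:H^1_{\rm D}\to\V$, independent of $\lambda$, such that
\[
\|\Lambda_hV\|_h+\eta^{-1}\|\Lambda_hV-\Pi\mathsf EV\|\le C\bigl(\|V\|+a_h(V,\overline V)^{1/2}\bigr).
\]
If $V_h$ is bounded and $F_h=(\A_h-\lambda)V_h=O(\eta)$ in $L^2$, then for every admissible $\m$
\[
\ell_h(\m,\Lambda_hV_h)=(F_h,L_h\m)_h+O(\eta^{3/2}).
\]
\end{proposition}
\begin{proof}
Let $\|V\|+a_h(V,\overline V)^{1/2}\le C$, and put $\widetilde V=\mathsf EV$, $\vv^0=\Pi\widetilde V$. Define $\m'\in\V$ by the coercive problem
\begin{equation}\label{aux}
a_h^{\rm hom}(\m',\vv)=\int_\omega f\cdot\vv\quad\forall\vv\in\V,\qquad f:=\beta(\lambda_0)\vv^0+\vv^0-\m' .
\end{equation}
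Then $\|\m'\|_h\le C$, so $\|f\|+\eta\|f\|_{H^1}\le C$. For the unknown $(\m'_*,hm'_3)$, \eqref{aux} is an $h$-independent elliptic boundary value problem with right-hand side $(f_*,f_3/h)$. Its form satisfies G\aa rding's inequality on $H^1\times H^2$, and each boundary component carries one type of condition. The estimates of \cite{ADN} give
\[
\|q(\m')\|_{H^{j+1}}\le C\bigl(\|f_*\|_{H^{j-1}}+h^{-1}\|f_3\|_{H^{j-2}}+\|\m'\|_h\bigr),\qquad j=2,3 .
\]
For $j=2$ the right-hand side is $O(h^{-1})$. With Lemma \ref{dec} this yields $\|f_*\|_{H^2}\le Ch^{-1}$, so for $j=3$ it is $O(\eta^{-3})$. By interpolation, $\m'$ is tempered. Put
\[
Z=\mathsf E(\widetilde V-\U\m'),\qquad\widehat V=\U\m'+Z,\qquad\Lambda_hV=\m'+\Pi Z .
\]
Then $\widehat V=V$ on $\Omega_1^h$, $\|\widehat V\|_{1,h}\le C$, and $\|\widehat V-\widetilde V\|+\|\widehat V-\K\Lambda_hV\|\le Ch$. The first claim follows.

Now let $V=V_h$. Subtract Lemma \ref{stiff}(1) for $\m'$ from \eqref{elim}, and use \eqref{aux} and Lemma \ref{inertia}. This gives
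\[
a_h^1(Z,W)+\int_\omega(\vv^0-\m')\cdot\Pi W=O(\eta^{1/2})\|W\|_{1,h}.
\]
The integral equals $\int_\Omega Z\cdot W+O(\eta)\|W\|_{1,h}$. Taking $W=\overline Z$ and using the extension estimate, we obtain $\|Z\|_{1,h}\le C\eta^{1/2}$. It remains to apply \eqref{elim} with $\widehat V$ in place of $\widetilde V$ and with $W=\U\m$. Lemma \ref{stiff}(2) and the admissible case of Lemma \ref{inertia} identify its left-hand side with $\ell_h(\m,\Lambda_hV_h)+O(\eta^{3/2})$.
\end{proof}

\subsection{Test functions}\label{s43}

From now on $\lambda=\lambda_0+2\sqrt{\lambda_0}\,\eta z$ with $\im z>0$. All remainders are locally uniform in $z$. Near $\partial\omega$ we use arc length and $r=\dist(x,\partial\omega)/\eta$ as coordinates. Functions decaying in $r$ are cut off outside a fixed collar.

For smooth $\m$, with $(N,M)=\Ch E(\m)+h\sum_jT_j\partial_jE(\m)$, Green's formula reads
\begin{equation}\label{green}
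\begin{split}
\ell_h(\m,\vv)={}&-\int_\omega\bigl((\dv N,\,h\dv\dv M)+\beta(\lambda)\m\bigr)\cdot\vv\\
&+\int_{\gN}\Bigl(-Nn\cdot\vv_*+h\,(Mn\cdot n)\,\partial_nv_3-h\bigl(n\cdot\dv M+\partial_{n^\perp}(Mn\cdot n^\perp)\bigr)v_3\Bigr).
\end{split}
\end{equation}
By \eqref{trace}, the boundary norms of $v_3$ and $\eta\partial_nv_3$ are at most $C\eta^{-1/2}\|\vv\|_h$.

A mode $\phi\in\N$ vanishes on $\gD$, but $\partial_n\phi_3$ need not vanish there. Subtracting $\eta re^{-r}\partial_n\phi_3|_{\gD}$ from $\phi_3$ near $\gD$ gives an admissible family $\phi^\sharp$ with $\|\phi^\sharp-\phi\|_h\le C\eta^{3/2}$. Its stresses differ from those in \eqref{mode} by $O(\eta^{3/2})$ in $L^2$. Integrating the latter by parts, we get
\begin{equation}\label{slow}
\eta^{-1}\ell_h(\phi^\sharp,\vv)=\int_{\gN}M_\phi\,\eta\partial_nv_3-2\sqrt{\lambda_0}\,z\,[\phi,\vv]+O(\eta^{1/2})\|\vv\|_h .
\end{equation}
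The second family of test functions describes the response to a moment $g$ applied at the edge.

\begin{proposition}\label{wave}
Every $T$-regular point has a neighbourhood $\mathcal O\subset\gN$ such that for each $g\in C_c^\infty(\mathcal O)$ there is an admissible family $\m^g$ with the following properties:
\begin{enumerate}
\item $\m^g\rightharpoonup0$ in $L^2(\omega)$, and $\eta\partial_nm_3^g\rightharpoonup\dfrac{1+\ii}{\kappa\,d(n)}\,g$ in $L^2(\gN)$;
\item for all $\vv\in\V$,
\[
\Bigl|\eta^{-1}\ell_h(\m^g,\vv)-\int_{\gN}g\,\eta\partial_nv_3\Bigr|\le Ce^{-T\im z}\|g\|\,\|\vv\|_h+C_{g,z}\bigl(\eta^{1/2}\|\vv\|_h+\|\vv_*\|^{1/2}\|\vv\|_h^{1/2}\bigr),
\]
where $C$ does not depend on $g$ or $z$.
\end{enumerate}
\end{proposition}
\begin{proof}
{\bf Step 1: the symbol.} We seek $\m^g=(-\ii\eta X_*,X_3)$. The first line of \eqref{green} becomes
\begin{equation}\label{bulk}
\int_\omega\bigl((\ii\eta)^{-1}(PX)_*\cdot\vv_*+(PX)_3v_3\bigr),\qquad P=P(-\ii\eta\nabla),
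\end{equation}
where $P(\xi)=P_0(\xi)+\ii\eta K(\xi)-2\sqrt{\lambda_0}\,b'\eta z\,e_3\otimes e_3+O(\eta^2)$ and
\[
K(\xi)=\sum_j\xi_j\,\mathcal E(\xi)^\top T_j\mathcal E(\xi)+e_3\otimes\beta(\lambda_0)e_3-\beta(\lambda_0)e_3\otimes e_3 .
\]
The matrix $K$ is antisymmetric. Choose $p^1=(p^1_*,0)$ so that the first two components of $P_0p^1+\ii Kp$ vanish. The third then equals $p\cdot(P_0p^1+\ii Kp)$, which is zero by \eqref{pol} and antisymmetry. For $b>0$, homogeneity of $d$ and the definition of $\alpha$ now give
\begin{equation}\label{symb}
P(\xi_z)(p+\eta p^1)(\xi_z)=O(\eta^2),\qquad\xi_z=(1+\alpha\eta z)\xi,\quad\xi\in\mathcal S .
\end{equation}

We use two kinds of building blocks. The first are the \emph{beams} of Lemma \ref{beam}, which rest on \eqref{symb}. The second are \emph{layers} $e^{\ii S/\eta}X^0(\cdot,r)$. Here $S$ is a smooth real function on a boundary arc, and $X^0$ is a decaying solution of \eqref{ode} with $k=\partial_{n^\perp}S$, smooth and compactly supported along the arc. A layer satisfies $|PX|\le C\eta e^{-cr}$.

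{\bf Step 2: emission.} For $k=0$ consider the solution of \eqref{ode}
\begin{equation}\label{emit}
\frac{g}{(1+\ii)\kappa^2d(n)}\Bigl(p(\kappa n)e^{\ii\kappa r}-\ii\,p(\ii\kappa n)e^{-\kappa r}\Bigr).
\end{equation}
It has $Nn=0$ and $Mn\cdot n=-d(n)\partial_r^2X_3$. At $r=0$, direct differentiation gives
\[
Mn\cdot n=g,\qquad\partial_rMn\cdot n=0,\qquad\partial_rX_3=\frac{1+\ii}{\kappa\,d(n)}\,g .
\]
If $b<0$, both terms decay, and we let $X$ be this layer, with $S=0$. If $b>0$, we keep the second term as a layer. We replace the first by the beam with the same leading boundary value, with $S=0$ and $\xi=\kappa n$.

{\bf Step 3: reflections, $b>0$.} Follow the finite tree of ray segments issuing from the given point, shrinking $\mathcal O$ as needed. Suppose that a segment ends at an impact at a time not exceeding $T$. Multiply its beam by a cut-off equal to one near the closed segment and supported in a thin neighbourhood of it. Both ends are transversal, so the gradient of the cut-off meets the rays only outside $\overline\omega$. The resulting error is $O(\eta^\infty)$.

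By conditions 1 and 3 of Definition \ref{defT}, the end point is not focal. There the beam has boundary data $e^{\ii(1/\eta+\alpha z)S_j}(g(s)B_j(s)+O(\eta))$, with $B_j$ smooth and independent of $z$. By \eqref{action}, the tangential derivative of $S_j$ is $k_j\neq0$. By condition 2, a unique element of $\mathcal X_+$, smooth in $s$, cancels the leading data. We add its decaying part as a layer and launch one beam for each of its outgoing waves.

Any other segment is still in $\omega$ at some time later than $T$. A ray has at most one focal point, so the segment contains a non-focal interior point reached later than $T$. We cut the beam off near that point. Travel time equals $\alpha S$, so the commutator with $P$ has the form
\begin{equation}\label{cut}
\eta e^{\ii S/\eta}H+O(\eta^2),\qquad H\in C_c^\infty(\omega;\C^3),\quad\nabla S\ne0,\quad\|H\|\le Ce^{-T\im z}\|g\| ,
\end{equation}
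with $C$ independent of $z$ and $g$.

On $\gD$ the data $(X,\partial_rX_3)$ are now of order $\eta$, as are all their derivatives $(\eta\partial_{n^\perp})^j$. We remove them by subtracting multiples of $(1+r)e^{-r}$ and $re^{-r}$. This changes $PX$ by $O(\eta e^{-cr})$.

{\bf Step 4: estimates.} All $(\eta\nabla)^jX$ are bounded in $L^2(\omega)$, and uniformly bounded near $\partial\omega$. So $\m^g$ is admissible. Beams and layers tend weakly to zero. The boundary values created at impacts carry the factors $e^{\ii S_j/\eta}$ with $k_j\ne0$, and also tend weakly to zero. Together with Step 2 this proves property 1.

We turn to property 2, and write $\epsilon(\vv)=\eta^{1/2}\|\vv\|_h+\|\vv_*\|^{1/2}\|\vv\|_h^{1/2}$. On $\gN$ we have $Nn=O(\eta)$ and $Mn\cdot n=g+O(\eta)$, while the bracket multiplying $hv_3$ in \eqref{green} is $O(1)$. The boundary integral is therefore $\eta\int_{\gN}g\,\eta\partial_nv_3+O(\eta)\epsilon(\vv)$.

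In \eqref{bulk}, residuals of order $\eta^2$ in $L^2$ contribute $O(\eta)\epsilon(\vv)$. So do the layers, because \eqref{trace} gives
\[
\int e^{-cr}|\vv_*|\le C\eta\|\vv_*\|^{1/2}\|\vv_*\|_{H^1}^{1/2},\qquad\eta\int e^{-cr}|v_3|\le C\eta^{3/2}\|v_3\|.
\]
For \eqref{cut} we integrate by parts once in $\int e^{\ii S/\eta}H_*\cdot\vv_*$, along $\nabla S$. The contribution of \eqref{cut} is then at most $C\eta\|H\|\|\vv\|_h+O(\eta)\epsilon(\vv)$.
\end{proof}

\subsection{Proofs for Section \ref{s33}}

\noindent{\bf A. Proof of Theorem \ref{res}}
\begin{proof}
{\bf Step 1.} Fix $F\in\N$ and put
\[
V_h=(\Hh-z)^{-1}\J F,\qquad\psi_h=\J^*V_h=\mathcal R_h(z)F,\qquad\vv_h=\Lambda_hV_h .
\]
These are holomorphic in $z$. Since $(\A_h-\lambda)V_h=2\sqrt{\lambda_0}\,\eta\J F$, we have $\|\psi_h\|+\|\vv_h\|_h\le C/\im z+o(1)$, with $C$ independent of $z$. By Lemma \ref{comp}(2) and Proposition \ref{red}, $\vv_h-\psi_h^\sharp$ tends weakly to zero, and its in-plane part does so strongly. This is locally uniform in $z$, because the lemma also applies to sequences $z_h$. Proposition \ref{red} and Lemma \ref{inertia} give
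\begin{equation}\label{eq2d}
\eta^{-1}\ell_h(\m,\vv_h)=2\sqrt{\lambda_0}\,[F,\m]+o(1)\qquad\text{for admissible }\m .
\end{equation}
Introduce the holomorphic functions
\[
f_h(g,z)=\int_{\gN}g\Bigl(\eta\partial_nv_{h,3}+\frac{1+\ii}{\kappa\,d(n)}M_{\psi_h}\Bigr).
\]
For both signs of $b$, \eqref{Gamma} says that $2\sqrt{\lambda_0}\,[\Sigma\psi,\phi]=-\int_{\gN}\frac{1+\ii}{\kappa d(n)}M_\psi M_\phi$. Taking $\m=\phi^\sharp$ in \eqref{eq2d} and using \eqref{slow}, we find
\begin{equation}\label{first}
f_h(M_\phi,z)=2\sqrt{\lambda_0}\,\bigl[F-(\Sigma-z)\psi_h,\phi\bigr]+o(1).
\end{equation}

Next take $\m=\m^g$. The right-hand side of \eqref{eq2d} tends to zero. Split $\vv_h=\psi_h^\sharp+(\vv_h-\psi_h^\sharp)$. As the $T_j$ are antisymmetric,
\[
\ell_h(\m^g,\psi_h^\sharp)-\ell_h(\psi_h^\sharp,\m^g)=h\sum_j\int_\omega\partial_j\bigl(T_jE(\m^g)\cdot E(\psi_h^\sharp)\bigr)=O(h).
\]
We evaluate $\ell_h(\psi_h^\sharp,\m^g)$ by \eqref{slow} and Proposition \ref{wave}(1), and $\ell_h(\m^g,\vv_h-\psi_h^\sharp)$ by Proposition \ref{wave}(2). The result is
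\begin{equation}\label{second}
|f_h(g,z)|\le C\|g\|\,\frac{e^{-T\im z}}{\im z}+o(1).
\end{equation}
By a partition of unity, \eqref{second} holds for smooth $g$ supported in any compact set of $T$-regular points, with $C$ depending on that set. In particular it holds with $T=0$ for all smooth $g$, with one constant $C$.

{\bf Step 2.} Pass to a subsequence along which $\mu_h$ converges vaguely to a measure $\mu$. Then $\mathcal R_h(z)\to\mathcal R(z)=\int(x-z)^{-1}d\mu(x)$. By \eqref{first} and \eqref{second}, the function
\[
f(z)=2\sqrt{\lambda_0}\,\bigl[F-(\Sigma-z)\mathcal R(z)F,\phi\bigr]
\]
is $O(1/\im z)$. Letting $z\to\ii\infty$ gives $\mu(\R)=1$. Since $\mu_h(\R)\to1$, this proves tightness. Consequently $\J^*e^{-\ii\tau\Hh}\J\to u(\tau):=\int e^{-\ii\tau x}d\mu(x)$ locally uniformly, and
\begin{equation}\label{lap}
\mathcal R(z)=\ii\int_0^\infty e^{\ii z\tau}u(\tau)\,d\tau,\qquad u(0)=1 .
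\end{equation}

{\bf Step 3.} Let $T<T_*$ and $\epsilon>0$. The $T$-regular points form an open set of full measure. So $M_\phi=g_1+g_2$, with $g_1$ smooth and compactly supported in that set and $\|g_2\|\le\epsilon$. By \eqref{second} and Montel's theorem, $f=f_1+f_2$ with holomorphic $f_1,f_2$ satisfying
\[
|f_1(z)|\le C_\epsilon\frac{e^{-T\im z}}{\im z},\qquad|f_2(z)|\le\frac{C\epsilon}{\im z}.
\]
Take $\varphi\in C_c^\infty(0,T)$ and $\widehat\varphi(z)=\int e^{-\ii z\tau}\varphi(\tau)d\tau$. Then $|\widehat\varphi(z)|\le Ce^{T\im z}(1+|z|)^{-3}$. Moving the contour upwards shows that $\int_{\im z=1}f_1\widehat\varphi=0$. As $\epsilon$ is arbitrary, $\int_{\im z=1}f\widehat\varphi=0$.

By \eqref{lap} and Fourier inversion, this means that $\int(\varphi\Sigma+\ii\varphi')u\,d\tau=0$. So $\ii u'=\Sigma u$ on $(0,T_*)$, and $u(\tau)=e^{-\ii\tau\Sigma}$ there, whatever the subsequence. Both $u(\tau)$ and $e^{-\ii\tau\Sigma}$ are contractions for all $\tau\ge0$, so \eqref{lap} gives \eqref{resb}.
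\end{proof}

\noindent{\bf B. Proof of Proposition \ref{disc}}
\begin{proof}
The modes invariant under rotations and reflections are the multiples of $\phi$, where $\phi_*$ is proportional to $J_1(k|x|)x/|x|$ for some $k>0$. Hence $\Gamma\phi$ and $\mathcal R_h(z)\phi$ are multiples of $\phi$. If $M_\phi=0$, the strain vanishes on $\partial\omega$, as in the proof of Proposition \ref{lam}. Then $J_1(kR)=J_1'(kR)=0$, which is impossible. So $\gamma>0$. Every ray first meets the boundary at the antipodal point, normally and with action $2\kappa R$. This gives $T_*=2\alpha\kappa R$.

In the proof of Proposition \ref{wave} replace the beams by
\[
\eta^{-1/2}\int_{\mathcal S}e^{\ii\xi_z\cdot x/\eta}(p+\eta p^1)(\xi_z)\,d\xi .
\]
This function has property 1 of Lemma \ref{beam}, by the same proof. Put $\theta_h=\kappa R/\eta+zT_*/2$. By stationary phase, its boundary data are, up to a constant factor and an error $O(\eta)$, those of the solution of \eqref{ode} with $k=0$, $Nn=0$ and $X_3=\cos(\theta_h-\pi/4-\kappa r)$. Add the layer $-\sin(\theta_h-\pi/4)\,p(\ii\kappa n)e^{-\kappa r}$. At $r=0$ the sum has
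\[
\partial_rMn\cdot n=0,\qquad g:=Mn\cdot n=\sqrt2\,\kappa^2d(n)\sin\theta_h,\qquad\partial_rX_3=\frac{1-\cot\theta_h}{\kappa\,d(n)}\,g .
\]
Here $g$ is a constant bounded away from zero, $M_\phi$ is constant as well, and there is no term \eqref{cut}. Step 1 of the preceding proof therefore applies with $1-\cot\theta_h$ in place of $1+\ii$, and with $o(1)$ on the right of \eqref{second}. This gives the limit. As $z\to\ii\infty$, it differs from $(-(1+\ii)\gamma-z)^{-1}$ by a quantity of exact order $|z|^{-2}e^{-T_*\im z}$.
\end{proof}

\subsection{Proofs for Sections \ref{s34} and \ref{s35}}

The operator $(\sqrt{\A_h}-\sqrt{\lambda_0})/\eta$ is a function of $\Hh$, and this function converges locally uniformly to the identity. By tightness, Theorem \ref{res} holds for this operator too.

If $T_*=\infty$, then $\mu_h$ converges weakly to the measure whose Fourier transform is $e^{-\ii\tau\Sigma}$ for $\tau\ge0$. For $b<0$ this is the spectral measure of $-\sqrt2\,\Gamma$. For $b>0$ the transform is $e^{(\ii\tau-|\tau|)\Gamma}$ on $\R$. If, in addition, $\Gamma$ is positive definite, the limit has no atoms, and
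\begin{equation}\label{noatom}
\sup_x\tr\mu_h\bigl([x,x+\epsilon_h]\bigr)\to0\qquad\text{whenever }\epsilon_h\to0 .
\end{equation}

\noindent{\bf A. Proof of Theorem \ref{spec}}
\begin{proof}
1. By the convergence of $\mu_h$, each neighbourhood of an eigenvalue of $\Sigma$ of multiplicity $m$ eventually contains at least $m$ eigenvalues of $\Hh$. Also, the projection of $\J\phi$ on the spectral subspace of the given interval approaches $\J\phi$. It suffices to show that this subspace has dimension at most $\dim\N$.

Otherwise, along a subsequence, it contains unit vectors $V_h$ with $\J^*V_h=0$. By Lemma \ref{comp}(2), $(\vv_h^0)_*\to0$. Take $\lambda=\lambda_0$, $\widetilde V=\mathsf EV_h$ and $W=\overline{\mathsf EV_h}$ in \eqref{elim}. Lemma \ref{inertia} gives $0\le b\|v^0_{h,3}\|^2+o(1)$. As $b<0$, we get $\vv_h^0\to0$ and hence $V_h\to0$, a contradiction.

2. If the distance tends to zero along a subsequence, then by tightness $[\mu_h\phi,\overline\phi]$ has a point mass as a limit point. By Theorem \ref{res}, $|[e^{-\ii\tau\Sigma}\phi,\overline\phi]|=[\phi,\overline\phi]$ for $0<\tau<T_*$. But $\Gamma\phi\ne0$, so $e^{-\ii\tau\Sigma}\phi=e^{(\ii-1)\tau\Gamma}\phi$ is strictly shorter than $\phi$.

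3. The function $e^{\ii\gamma\tau-\gamma|\tau|}$ is the Fourier transform of the stated distribution. For a normalised eigenfunction $V_h$, the quantity $\|\J^*V_h\|^2$ is bounded by a constant times an atom of $\tr\mu_h$. It tends to zero by \eqref{noatom}, and Lemma \ref{comp}(2) gives the last claim.
\end{proof}

\noindent{\bf B. Proof of Theorem \ref{evol}}
\begin{proof}
We may assume that $U_0^h=\J\phi$. The claim about $\J^*U^h$ follows from Theorem \ref{res}. By tightness, $V^h(t)=1_{[-1,1]}(\eta^{1/2}\Hh)U^h(t)$ differs from $U^h(t)$ by $o(1)$, uniformly in $t\in\R$. Moreover, $\|(\A_h-\lambda_0)V^h(t)\|\le C\eta^{1/2}$. Applying Lemma \ref{comp}(2) along arbitrary sequences of times, we obtain
\[
\sup_{t\in\R}\bigl\|U_*^h(t)-(\J^*U^h(t))_*\bigr\|_{L^2(\Omega_1^h)}\to0 .
\]
This proves the first statement. For the second, let $\nu$ be a finite complex measure. Majorising the indicator of $[0,L]$ by a Gaussian gives
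\[
\frac1L\int_0^L|\widehat\nu(\tau)|^2d\tau\le C\iint e^{-L^2(x-x')^2}d|\nu|(x)\,d|\nu|(x')\le C|\nu|(\R)\sup_x|\nu|\bigl([x,x+1/L]\bigr).
\]
Apply this with $L=\eta t_h$ to the entries of the analogue of $\mu_h$ for $(\sqrt{\A_h}-\sqrt{\lambda_0})/\eta$, and use \eqref{noatom}.
\end{proof}

\appendix
\section{Appendix}

\subsection{Extension and decomposition of displacements}

\begin{lemma}\label{dec}
There are linear maps $\mathsf E:H^1_{\rm D}\to H^1_{\rm D}$ and $\Pi:H^1_{\rm D}\to\V$ such that $\mathsf EW=W$ on $\Omega_1^h$ and
\begin{gather*}
\|e_h(\mathsf EW)\|\le C\|e_h(W)\|_{L^2(\Omega_1^h)},\\
\|\Pi W\|_h+h\|\Pi W\|_{H^2}+h^{-1}\|W-\K\Pi W\|\le C\|W\|_{1,h}.
\end{gather*}
If $W=0$ on $\Omega_1^h$, then $\|W\|\le Ch\|e_h(W)\|$.
\end{lemma}
\begin{proof}
The extension is that of \cite[Chapter I, Lemma 4.1]{OSY}, applied on each cell. The last claim is Korn's inequality on $Q_0$. See also the appendix of \cite{BCVZ}.

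Put $\hat W=\int_IW\,dx_3$ and $\varrho=12\int_Ix_3W_*\,dx_3$; both vanish on $\gD$. Griso's estimate \cite{Gr}, recalled in the appendix of \cite{BCVZ}, and Korn's inequality on $\omega$ give
\[
\|\hat W_*\|_{H^1}+\|\varrho\|_{H^1}+\|\nabla\hat W_3+\varrho/h\|+h^{-1}\|W-\hat W-x_3(\varrho,0)\|\le C\|W\|_{1,h}.
\]
We regularise $\hat W$. Take a partition of unity $\varphi_i$ on $\overline\omega$, subordinate to discs of radius $h$ with centres in $\overline\omega$ and bounded overlap, with $|\nabla^j\varphi_i|\le Ch^{-j}$. Let $B_i$ be the intersection of the doubled disc with $\omega$. Let $D_i$ be the $L^2(B_i)$ norm of $(\nabla\hat W_*,\nabla\varrho,\nabla\hat W_3+\varrho/h)$.

By Poincar\'e's inequality, there is a field $\pi^i$ with $\pi^i_*$ constant and $\pi_3^i$ affine such that
\[
\|\hat W-\pi^i\|_{L^2(B_i)}+h\|\nabla(\hat W-\pi^i)\|_{L^2(B_i)}\le ChD_i .
\]
Here $\nabla\pi_3^i$ is the mean of $-\varrho/h$. If the support of $\varphi_i$ meets $\gD$, Friedrichs' inequality allows the choice $\pi^i=0$. Put $\vv=\Pi W=\sum\varphi_i\pi^i$.

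For overlapping supports, $\pi^i-\pi^k$ is a polynomial whose $L^2$ norm on the discs is at most $Ch(D_i+D_k)$. Writing $\vv=\pi^k+\sum\varphi_i(\pi^i-\pi^k)$ and using inverse estimates, we obtain
\[
h^{-1}\|\vv-\hat W\|+\|\nabla(\vv-\hat W)\|+h\|\nabla^2\vv\|\le C\|W\|_{1,h}.
\]
In particular, $\|h\nabla v_3+\varrho\|\le Ch\|W\|_{1,h}$, and the claim follows.
\end{proof}

\subsection{Periodic factors}

Let $g\in L^2(Q)$ be periodic and let $B\subset\omega$ be a union of cells. The embedding $H^2(Y)\subset L^\infty(Y)$ gives
\begin{equation}\label{cell}
\|g(y)f\|_{L^2(B\times I)}\le C\sum_{j=0}^2h^j\|\nabla^jf\|_{L^2(B)}.
\end{equation}
If $g\in L^1(Y)$ is periodic with mean zero and $f\in W^{2,1}(\R^2)$ has compact support, then
\begin{equation}\label{aver}
\Bigl|\int g(\hat x/h)f(\hat x)\,d\hat x\Bigr|\le Ch^2\|\nabla^2f\|_{L^1}.
\end{equation}
Indeed, the integral equals $\int_YgF$, where $F$ is the periodisation of $h^2f(h\,\cdot)$. On the two-dimensional torus, the oscillation of $F$ is at most $C\|\nabla^2F\|_{L^1}$.

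\subsection{Beams}

Let $b>0$. Let $x(s)\in\R^2$, $\xi(s)\in\mathcal S$ and $S(s)\in\R$ be smooth near $s_0$, with $S'=\xi\cdot x'$ and $\det(x',c(\xi))\neq0$. Put $x(s,\tau)=x(s)+\tau c(\xi(s))$. The point $x(s_0,\tau)$ is \emph{focal} if the Jacobian of this map vanishes at $(s_0,\tau)$. The Jacobian is affine in $\tau$ and non-zero at $\tau=0$, so there is at most one focal point.

\begin{lemma}\label{beam}
Fix finitely many non-focal points, including $x(s_0)$. For smooth $a(s)$ supported sufficiently close to $s_0$, there is a smooth function $X$, linear in $a$, with the following properties, locally uniformly in $x$ and $z$.
\begin{enumerate}
\item In $L^2$, one has $(\eta\nabla)^jX=O(1)$ for all $j$, $PX=O(\eta^2)$ and $X\rightharpoonup0$.
\item Away from the lines $x(s,\R)$, $s\in\operatorname{supp}a$, the function $X$ and its derivatives are $O(\eta^\infty)$.
\item Near the chosen points,
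\[
X=e^{\ii(1/\eta+\alpha z)S}\bigl(a(s)J(s,\tau)p(\xi(s))+O(\eta)\bigr),\qquad S=S(s)+\tau/\alpha,\quad\nabla S=\xi(s).
\]
The remainder is $O(\eta)$ with all derivatives. The factor $J$ is smooth and independent of $a$ and $z$, and $J(s,0)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parametrise $\mathcal S$ near $\xi(s_0)$ by $\Xi(\theta)$. As $\Xi'\perp c$, we have $\Xi'\cdot x'\neq0$. Let $\varphi(\theta)$ be a cut-off with small support, equal to one near the parameter $\theta_0$ of $\xi(s_0)$. With $\Phi=S(s)+\Xi(\theta)\cdot(x-x(s))$, set
\[
X(x)=\eta^{-1}\iint e^{\ii(1/\eta+\alpha z)\Phi}\,a(s)j(s)\varphi(\theta)\,(p+\eta p^1)\bigl(\Xi(\theta)_z\bigr)\,ds\,d\theta ,
\]
where $j$ is a normalising factor chosen below.

By \cite{Ho}, an operator with kernel $\eta^{-1/2}e^{\ii\Upsilon(s,\theta)/\eta}B(s,\theta)$ is bounded on $L^2(\R)$, uniformly in $\eta$, if $\Upsilon$ is real and smooth, $B\in C_c^\infty$, and $\Upsilon_{s\theta}\neq0$ on its support. Apply this first to the integral in $s$, and then to the integral in $\theta$ on each line parallel to $\Xi'(\theta_0)$. Together with \eqref{symb}, this gives the bounds in property 1. Weak convergence holds because $\Xi\ne0$.

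The phase is stationary in $(s,\theta)$ exactly when $\Xi(\theta)=\xi(s)$ and $x=x(s,\tau)$ for some $\tau$. This gives property 2. At such a point, the determinant of its Hessian is $-(\Xi'\cdot x')\,(\Xi'\cdot\partial_sx(s,\tau))$, which vanishes only at a focal point. The method of stationary phase gives property 3, with $j$ chosen so that $J(s,0)=1$.
\end{proof}

\subsection{Reflection near normal incidence}

\begin{lemma}\label{lop}
Let $b>0$. There is $k_0>0$ such that, at every point of $\gN$, the map $\mathcal B:\mathcal X_+\to\C^4$ is invertible for $0<|k|<k_0$.
\end{lemma}
\begin{proof}
As $k\to0$, four roots $l$ of $\det P_0(kn^\perp+ln)$ tend to $\pm\kappa,\pm\ii\kappa$, and four tend to zero. The roots near $\kappa$ and $\ii\kappa$ give two elements of $\mathcal X_+$. Their boundary data converge to $d(n)(0,0,l^2,\ii l^3)$ with $l=\kappa,\ii\kappa$, and these vectors are linearly independent.

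For the small roots substitute $r'=|k|r$, $X_*=|k|^{-1}u$, $X_3=k^2w$, and let $\xi'=\pm n^\perp-\ii n\partial_{r'}$. System \eqref{ode} becomes
\[
N\xi'=0,\qquad M\xi'\cdot\xi'=bw,\qquad(N,M)=\Ch\bigl(\xi'\odot u,\ k^4\,\xi'\otimes\xi'\,w\bigr),
\]
where $\xi'$ acts on the unknowns. At $k=0$ its determinant is $-b\det A(\xi')$, which has two roots in the upper half-plane and none on the real axis. Cauchy integrals of the inverse symbol around these two roots give a basis of the remaining part of $\mathcal X_+$, depending continuously on $k^4$. Its boundary data therefore converge as $k\to0$.

In the limit, $u$ solves the static equations of plane elasticity and determines $w$. If such a decaying solution has $Nn=0$ at $r'=0$, its energy vanishes. Then $\xi'\odot u=0$, and so $u=0$. The limit matrix of $\mathcal B$ is thus block triangular with invertible diagonal blocks. Uniformity follows from compactness of $\gN$.
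\end{proof}

\end{document}
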